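\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\g}{\nabla}
\newcommand{\ua}{\underline{a}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Cp}{\mathcal{C}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Bernoulli problem with a bounded potential]{The semilinear Bernoulli problem with an arbitrary bounded potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

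\begin{abstract}
We study minimizers of $\int|\g\psi|^2+F(\psi)+\lambda^2(X)I_{\{\psi>0\}}$ when $F$ is merely a bounded Borel function. We prove that they are Lipschitz continuous in every dimension. If the potential jumps upward at $\psi=0$, then in the plane the whole free boundary is $C^{l+1,\beta}$ for $\lambda\in C^{l,\beta}$ and analytic for analytic $\lambda$. This removes the smoothness, sign and monotonicity assumptions on the vorticity from a theorem of Cheng and Du. In higher dimensions the same conclusion holds outside a closed set which locally has codimension greater than two. If $F$ has a limit at $0^+$, in particular for every integrable vorticity function, this set satisfies the sharp dimension bound of the Alt--Caffarelli problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the one-phase problem
\begin{equation}\label{pde}
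\left\{\begin{array}{ll}
-\Delta\psi=f(\psi)&\text{in }\Omega\cap\{\psi>0\},\\[2pt]
|\g\psi|=\lambda(X)&\text{on }\Gamma=\Omega\cap\p\{\psi>0\},
\end{array}\right.
\end{equation}
in an open set $\Omega\subset\R^n$, $n\ge2$. We consider the solutions that minimize
\begin{equation}\label{J}
J(\psi)=\int\Big(|\g\psi|^2+F(\psi)+\lambda^2(X)I_{\{\psi>0\}}\Big)dX,\qquad F'=-2f,
\end{equation}
where $I_E$ is the indicator function of $E$. For $n=2$, $\psi$ is the stream function of a steady ideal flow with a free surface. The vorticity is $f(\psi)$, and $F(\psi)/2$ is the Bernoulli function up to a constant. A jump of $F$ corresponds to a vortex sheet. The functional makes sense for every bounded Borel $F$, even when \eqref{pde} does not.

The theory for $f=0$ is due to Alt and Caffarelli \cite{AC}. Weiss \cite{We} showed that the singular set of the free boundary is empty for $n<n^*$ and has dimension at most $n-n^*$ otherwise. Here $n^*$ is the first dimension in which a singular minimizing cone exists. One has $5\le n^*\le7$ by \cite{JS,DJ}, and $n^*=7$ by the recent preprint \cite{OAI}.

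Cheng and Du \cite{CD} treated \eqref{pde} in the plane under the assumptions
\begin{equation}\label{CDhyp}
f\in C^{1,\beta},\qquad -\Lambda\le f'\le0,\qquad 0\le f\le\Lambda\ \text{ on }(-\infty,0].
\end{equation}
They proved that minimizers are Lipschitz and non-degenerate. Their regularity theorem \cite[Theorem 3.15]{CD} says that $\Gamma\in C^{l+1,\alpha}$ with $\alpha<\beta$ if $\lambda\in C^{l,\beta}$ and, for $l\ge3$, $f\in C^{l-1,\beta}$. It also says that $\Gamma$ is analytic if both $\lambda$ and $f$ are. Higher dimensions were treated, for regular nonlinearities, by Du and Yang \cite{DY} and by Enciso, Hidalgo-Palencia and Ros-Oton \cite{EHR}.

Two other lines of work allow less regular data. If $F$ is H\"older continuous, then $\psi$ is an almost minimizer of the Alt--Caffarelli functional, and \cite{DT,DET,DSS2} give Lipschitz continuity and $C^{1,\alpha}$ regularity of flat free boundaries. This approach treats $F(\psi)$ as an error that decays at small scales, so it needs a modulus of continuity for $F$. On the other hand, Constantin and Escher \cite{CE} found that water waves without stagnation have analytic streamlines even if the vorticity is not analytic. Koch and Nadirashvili \cite{KN} proved analyticity of the streamlines and of the free surface for bounded Bernoulli functions. They assume from the start that the stream function is Lipschitz and uniformly monotone in one direction, and that the surface is a graph. For minimizers of \eqref{J} these properties are the main things to be proved.

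Our purpose is to show that the regularity theory requires no regularity of $F$. We assume throughout that $0<\beta<1$ and
\begin{equation}\label{H1}
F\text{ is Borel},\quad F=0\text{ on }(-\infty,0],\quad |F|\le\Lambda,\qquad \lambda\in C^{0,\beta}_{loc}(\Omega),\quad 0<\lambda\le\sqrt\Lambda .
\end{equation}
For the free boundary we also need the problem to be of Bernoulli type, that is,
\begin{equation}\label{H2}
\lambda^2(X)+\liminf_{t\downarrow0}F(t)>0\qquad\text{for }X\in\Gamma .
\end{equation}
This is automatic if $F(t)=-2\int_0^tf$ with $f$ integrable. We prove the following (Theorem \ref{thmLip} and Theorem \ref{thmMain}).
\begin{enumerate}
\item Under \eqref{H1}, every minimizer is locally Lipschitz, and $|\g\psi|\le C(n)\sqrt\Lambda$ near $\Gamma$.
\item Under \eqref{H1} and \eqref{H2}, outside a closed set $\Sigma$ the free boundary is $C^{l+1,\beta}$ if $\lambda\in C^{l,\beta}$, $l\ge0$, and analytic if $\lambda$ is analytic.
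\item For $n=2$ the set $\Sigma$ is empty. For $n\ge3$ its compact subsets have dimension less than $n-2$.
\item If $F(0^+)$ exists, then $\Sigma$ is empty for $n<n^*$ and $\dim\Sigma\le n-n^*$ otherwise.
\end{enumerate}
Neither the boundedness of $F$ nor \eqref{H2} can be dropped, and (4) is sharp; see Remark \ref{sharp}. We do not know whether the bound in (4) remains true for $n\ge3$ when $F$ has no limit at $0^+$.

For such $F$ there is no usable semilinear equation and no Weiss formula, and blow-up limits need not minimize the Alt--Caffarelli functional. Our starting point is the device, familiar from phase transitions, of completing the square along the one-dimensional solution. In terms of $w=\int_0^\psi(F+\lambda^2(X_0))^{-1/2}$, it shows that $w-e\cdot X$ is a quasi-minimizer of the Dirichlet integral in $\{w>0\}$ for every unit vector $e$. We then improve flatness by compactness, following the scheme of De Silva \cite{DS}. The linearized equation is that of a laminate, and we identify it by domain variations and a div--curl argument in the manner of Murat and Tartar \cite{Mu}. The Lipschitz bound follows because a minimizer with large slope is flat; compare \cite{DSS1}. Once $w$ is known to be monotone, the higher regularity is close to \cite{KN}. We derive it from the hodograph transform \cite{KiN}, Dong's estimate for laminates \cite{Do} and Angenent's parameter trick \cite{An}. To bound $\Sigma$ we apply the Sternberg--Zumbrun inequality \cite{SZ} to smooth penalized problems. Stability and penalization were recently used by De Rosa, Neumayer and Yu \cite{DNY} to prove the analogue of (3) for quasilinear Alt--Caffarelli functionals.

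Section 2 deals with the minimizer and Section 3 with its free boundary. Section 4 contains an application to ideal flows.

\section{Regularity and non-degeneracy of minimizers}

\subsection{The variational problem}

We write $X=(x',x_n)$, $\g'=\g_{x'}$ and $B_r^+=B_r\cap\{x_n>0\}$. A function $u\in H^1(D)$ \emph{minimizes} a functional in a bounded open set $D$ if no element of $u+H^1_0(D)$ has smaller energy on $D$. A \emph{minimizer of $J$} is a nonnegative $\psi\in H^1_{loc}(\Omega)$ that minimizes $J$ in every $D\Subset\Omega$.

If a minimizer takes its values in $[t_1,t_2]$, it remains a minimizer when the potential is composed with the projection onto $[t_1,t_2]$. Indeed, projecting a competitor does not increase its Dirichlet integral. We call this \emph{freezing} the potential. In particular, for bounded minimizers it suffices that $F$ be locally bounded.

\begin{remark}
Minimizers with given boundary values exist whenever the potential is lower semicontinuous in $\psi$. In \cite{CD} the competitors are required to lie below a bounded positive supersolution $\Psi$. Under \eqref{CDhyp} $F$ is convex, so $J(\min\{\phi,\Psi\})\le J(\phi)$ for every local competitor $\phi$. Hence the minimizers of \cite{CD} are covered by our results.
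\end{remark}

Fix $\kappa\ge1$ and let $\mathcal A_\kappa$ be the set of Borel functions $\R\to[\kappa^{-1},\kappa]$. For $W\in\mathcal A_\kappa$ put
\begin{equation}\label{change}
\Phi(t)=\int_0^tW(s)^{-1/2}ds,\qquad w=\Phi(\psi),\qquad a=W\circ\Phi^{-1}\in\mathcal A_\kappa .
\end{equation}
The gradient of a Sobolev function vanishes a.e. on the preimage of a null set. So the chain rule holds with any Borel representative of $\Phi'$, and
\[
|\g\psi|^2+W(\psi)=a(w)(|\g w|^2+1)\quad\text{a.e.}
\]
Every $a\in\mathcal A_\kappa$ arises in this way, with $\psi=\int_0^w\sqrt a$.

\begin{definition}
Let $a\in\mathcal A_\kappa$ and $m\in L^\infty(D)$. We call $w$ an \emph{$a$-minimizer} in $D$ if it minimizes $\int a(w)(|\g w|^2+1)\,dX$. We call $w\ge0$ an \emph{$(a,m)$-minimizer} if it minimizes
\[
\int_{\{w>0\}}\Big(a(w)(|\g w|^2+1)+m(X)\Big)dX .
\]
\end{definition}

Unless we say otherwise, constants depend only on $n$, $\kappa$ and $\beta$. Both classes are invariant under $w\mapsto w(Y+rX)/r$, with $a$ and $m$ rescaled accordingly. Put $A(t)=\int_0^ta$ and $Z(t)=\int_0^t1/a$. We record three identities.

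First, for every unit vector $e$,
\begin{equation}\label{square}
a(w)(|\g w|^2+1)=a(w)|\g w-e|^2+2e\cdot\g A(w).
\end{equation}
The last term vanishes a.e. on $\{w=0\}$, and its integral depends only on the boundary values.

Second, for $|c|\le(2\kappa)^{-1}$ let $\Theta_c(t)=\int_0^t(1+c/a)^{-1/2}$ and $w^c=\Theta_c(w)$. Then $a^c=(a+c)\circ\Theta_c^{-1}$ belongs to $\mathcal A_{2\kappa}$, and $a^c(w^c)(|\g w^c|^2+1)=a(w)(|\g w|^2+1)+c$. So $w^c$ is an $a^c$-minimizer, respectively an $(a^c,m-c)$-minimizer. Moreover
\begin{equation}\label{shift}
\big|\Theta_c(t)-t+\tfrac c2Z(t)\big|\le Cc^2|t| .
\end{equation}

Third, let $w=x_n+\e v$, let $\varphi\in C_c^\infty(D)$, and define $w_s(X+s\varphi(X)e_n)=w(X)$. A change of variables gives
\begin{equation}\label{firstvar}
\begin{split}
\frac{d}{ds}\Big|_{s=0}\int a(w_s)(|\g w_s|^2+1)
&=\int a(w)\Big((|\g w|^2+1)\p_n\varphi-2\p_nw\,\g w\cdot\g\varphi\Big)\\
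&=-2\e\int\big(a(w)\g v+\mathcal R\big)\cdot\g\varphi ,
\end{split}
\end{equation}
where $\mathcal R=\e a(w)(\p_nv\,\g v-\frac12|\g v|^2e_n)$. The same formula holds with the integrals restricted to $\{w_s>0\}$ and $\{w>0\}$. No derivative of $a$ appears.

\subsection{Lipschitz continuity}

Suppose that $u$ minimizes the Dirichlet integral plus a potential whose oscillation is at most $K^2$. Then its harmonic replacement $h_B$ in any ball $B$ satisfies
\begin{equation}\label{repl}
\int_B|\g(u-h_B)|^2\le K^2|B| .
\end{equation}
We denote by $(\cdot)_{Y,r}$ the average over $B_r(Y)$.

\begin{lemma}\label{bmo}
Let $u\in H^1(B_1)$ satisfy \eqref{repl} for all balls $B\subset B_1$, and put $z=u-h_{B_1}$. Then for $p<\infty$ and $B_r(Y)\subset B_{3/4}$,
\[
\|z\|_{C^{1/2}(B_{3/4})}+\|\g z\|_{L^p(B_{3/4})}\le C(n,p)K,\qquad
\osc_{B_r(Y)}\big(z-(\g z)_{Y,r}\cdot X\big)\le C(n)Kr .
\]
\end{lemma}

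\begin{proof}
The function $z$ also satisfies \eqref{repl}, and $\|z\|_{H^1}\le CK$. Let $\omega(r)=\int_{B_r(Y)}|\g z-(\g z)_{Y,r}|^2$. Comparison with the harmonic replacement gives $\omega(\rho)\le C(\rho/r)^{n+2}\omega(r)+CK^2r^n$ for $\rho<r$. By Campanato's iteration \cite[Ch. III, Lemma 2.1]{Gi}, $\g z$ has BMO norm at most $CK$ in $B_{7/8}$. The inequalities of John--Nirenberg and Morrey finish the proof.
\end{proof}

Thus all our minimizers are continuous. After freezing $a$, an $(a,m)$-minimizer is an $a$-minimizer in every ball $B\Subset\{w>0\}$.

To pass from BMO to $L^\infty$ we study $a$-minimizers close to $x_n$.

\begin{lemma}\label{lin}
Let $w_k$ be $a_k$-minimizers in a ball $B$, with $a_k\in\mathcal A_\kappa$ and $|w_k-x_n|\le\e_k\to0$. Suppose that $a_k\to\bar a$ and $1/a_k\to1/\ua$ weakly$^*$ in $L^\infty(\R)$. Then a subsequence of $v_k=(w_k-x_n)/\e_k$ converges to some $v$, locally uniformly and weakly in $H^1_{loc}(B)$. The fields $\sigma_k=a_k(w_k)\g v_k$ converge weakly in $L^2_{loc}(B)$ to a field $\sigma$, and
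\begin{equation}\label{laminate}
\sigma=\big(\bar a(x_n)\g'v,\ \ua(x_n)\p_nv\big),\qquad\Div\sigma=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{square}, for all $\varphi\in H^1_0(B)$,
\[
\int_{\{\varphi\ne0\}}|\g v_k|^2\le\kappa^2\int_{\{\varphi\ne0\}}|\g(v_k+\varphi)|^2 .
\]
Such quasi-minimizers obey interior $H^1$ and H\"older bounds depending only on $n$, $\kappa$ and their supremum \cite{GG}. Hence $v_k\to v$ and $\sigma_k\rightharpoonup\sigma$ along a subsequence.

The fields $\e_k\g v_k=\g w_k-e_n$ tend to zero in $L^2_{loc}$. They are bounded in every $L^p_{loc}$, by Lemma \ref{bmo} applied to $\int_0^{w_k}\sqrt{a_k}$. So they tend to zero in $L^6_{loc}$, and the remainders $\mathcal R_k$ in \eqref{firstvar} tend to zero in $L^{3/2}_{loc}$. Since $\Div(\sigma_k+\mathcal R_k)=0$, we get $\Div\sigma=0$.

It remains to identify $\sigma$. We have $A_k(w_k)\to A(x_n)$ and $Z_k(w_k)\to Z(x_n)$ uniformly, where now $A'=\bar a$ and $Z'=1/\ua$. Let $\varphi\in C_c^\infty(B)$. For $i<n$ we have the identity $\sigma_{k,i}=\p_iv_k\,\p_nA_k(w_k)-\p_nv_k\,\p_iA_k(w_k)$. Therefore
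\[
\int\varphi\,\sigma_{k,i}=\int A_k(w_k)(\p_i\varphi\,\p_nv_k-\p_n\varphi\,\p_iv_k)
\to\int A(x_n)(\p_i\varphi\,\p_nv-\p_n\varphi\,\p_iv)=\int\varphi\,\bar a\,\p_iv .
\]
Next we test $\Div(\sigma_k+\mathcal R_k)=0$ with $\varphi Z_k(w_k)$, which is bounded in $W^{1,3}$. Since $\sigma_k\cdot\g Z_k(w_k)=\g v_k\cdot\g w_k$, the limit is
\[
\int\varphi\,\p_nv=-\int Z(x_n)\,\sigma\cdot\g\varphi=\int\varphi\,\sigma_n/\ua .\qedhere
\]
\end{proof}

\begin{lemma}\label{taylor}
Let $\bar a,\ua\in\mathcal A_\kappa$, and let $v\in H^1(B_{3/4})$ solve \eqref{laminate} with $|v|\le1$. Then $v$, $\g'v$ and $\sigma_n$ are Lipschitz in $B_{1/2}$. With $b=\g'v(0)$ and $c=\sigma_n(0)$ we have $|b|+|c|\le C_0$ and
\[
\Big|v(X)-v(0)-b\cdot x'-c\int_0^{x_n}\frac1{\ua}\Big|\le C_0|X|^2\quad\text{in }B_{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\p'$ be any derivative in $x'$, of any order. By difference quotients, $\p'v$ solves the same equation, so it is locally bounded in $H^1\cap L^\infty$. Since $\p_n\p'\sigma_n=-\bar a\,\Delta_{x'}\p'v$, all the functions $\p'\sigma_n$ are locally bounded in $H^1$, and hence in $L^\infty$. Thus $\g\sigma_n$ and $\p_n\g'v=\g'\sigma_n/\ua$ are bounded. The gradient of the function to be estimated is therefore $O(|X|)$.
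\end{proof}

\begin{proposition}\label{interior}
There are $\e_1>0$ and $C$ with the following property. If $w$ is an $a$-minimizer in $B_1$ and $\osc_{B_1}(w-e\cdot X)\le\e\le\e_1$ for a unit vector $e$, then $|\g w-e|\le C\e$ a.e. in $B_{1/2}$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Fix $\rho\le1/4$ with $4C_0\rho\le1$. Suppose that $w(0)=0$ and $|w-e\cdot X|\le\e$ in $B_1$ with $\e$ small. We claim that there are $c'\in\R$ and a unit vector $e'$ such that
\begin{equation}\label{step}
|c'|+|e'-e|\le3C_0\e,\qquad|w^{c'}-e'\cdot X|\le\tfrac12\e\rho\quad\text{in }B_\rho .
\end{equation}
Otherwise take counterexamples $w_k$ with $e=e_n$ and $\e_k\to0$. Along a subsequence, let $v,b,c$ be given by the two lemmas. Then $v(0)=0$. By \eqref{shift}, uniformly in $B_\rho$,
\[
w_k^{2c\e_k}=x_n+\e_k\big(v_k-cZ_k(w_k)\big)+O(\e_k^2)=x_n+\e_k\big(v-cZ(x_n)\big)+o(\e_k).
\]
So \eqref{step} holds for large $k$ with $c'=2c\e_k$ and $e'=(\e_kb,1)/|(\e_kb,1)|$, a contradiction.

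\textbf{Step 2.} Given a point of $B_{1/2}$, move it to the origin. Subtract a constant from $w$, and translate $a$, so that $w(0)=0$. Iterate Step 1 in the class $\mathcal A_{2\kappa}$, noting that $(w^c)^{c'}=w^{c+c'}$. With $r_j=\rho^j/2$ we obtain numbers $c_j$ and unit vectors $\nu_j$ such that
\[
|c_j|+|\nu_j-e|\le C\e,\qquad|w^{c_j}-\nu_j\cdot X|\le2^{1-j}\e r_j\quad\text{in }B_{r_j}.
\]
The first bound keeps $a^{c_j}$ in $\mathcal A_{2\kappa}$. For $r_{j+1}\le|X|<r_j$, these bounds and \eqref{shift} give $|w(X)-e\cdot X|\le C\e|X|$. As the point was arbitrary, $w-e\cdot X$ is $C\e$-Lipschitz in $B_{1/2}$.
\end{proof}

\begin{theorem}\label{thmLip}
(1) Let $W:\R\to\R$ be bounded and Borel, and let $\psi$, of any sign, minimize $\int|\g\psi|^2+W(\psi)$ in $B_r$. Then
\[
\|\g\psi\|_{L^\infty(B_{r/2})}\le C(n)\Big(\frac1r\osc_{B_r}\psi+\big(\osc_\R W\big)^{1/2}\Big).
\]
(2) Assume \eqref{H1}. Every minimizer $\psi$ of $J$ is locally Lipschitz in $\Omega$. If $\psi(X_0)=0$ and $B_r(X_0)\Subset\Omega$, then $|\g\psi|\le C(n)\sqrt\Lambda$ a.e. in $B_{r/8}(X_0)$.
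\end{theorem}

\begin{proof}
(1) We may assume $r=1$, $0\le W\le1$ and $\osc\psi\le1$. Let $Y\in B_{1/2}$ be a Lebesgue point of $\g\psi$, and put $\xi_j=(\g\psi)_{Y,2^{-j}}$ for $j\ge3$. By Lemma \ref{bmo} there is $C_*=C_*(n)$ with
\[
\osc_{B_{2^{-j}}(Y)}(\psi-\xi_j\cdot X)\le C_*2^{-j},\qquad|\xi_3|\le C_*,\qquad|\xi_{j+1}-\xi_j|\le C_* .
\]
Let $M>C_*$ be large. If $|\xi_j|\le M$ for all $j$, then $|\g\psi(Y)|\le M$. Otherwise take the first $j$ with $|\xi_j|>M$, so that $|\xi_j|\le2M$. The function
\[
\tilde\psi(X)=2^j|\xi_j|^{-1}\big(\psi(Y+2^{-j}X)-\psi(Y)\big)
\]
is a minimizer in $B_1$. After adding $1$ to its potential, that potential takes values in $[1,1+M^{-2}]$. The corresponding $\tilde w$ in \eqref{change} satisfies $\osc_{B_1}(\tilde w-X\cdot\xi_j/|\xi_j|)\le C/M$. For $M=M(n)$ large, Proposition \ref{interior} with $\kappa=2$ gives $|\g\tilde\psi|\le3$ in $B_{1/2}$. Hence $|\g\psi(Y)|\le6M$.

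(2) In a ball compactly contained in $\{\psi>0\}$, part (1) applies after freezing the potential. So it suffices to prove the estimate. Let $X\in B_{r/8}(X_0)$ with $\psi(X)>0$, let $Y$ be a nearest zero of $\psi$, and put $d=|X-Y|$. The harmonic replacement $h$ of $\psi$ in $B_{4d}(Y)$ is nonnegative. By Lemma \ref{bmo}, $|\psi-h|\le C\sqrt\Lambda\,d$ in $B_{3d}(Y)$. In particular $h(Y)\le C\sqrt\Lambda\,d$, and Harnack's inequality gives $\psi\le C\sqrt\Lambda\,d$ in $B_{2d}(Y)$. Now apply (1) in $B_{d/2}(X)$, and recall that $\g\psi=0$ a.e. on $\{\psi=0\}$.
\end{proof}

For a step function $W$, part (1) recovers the Lipschitz bound of \cite{ACF} for the two-phase problem with constant weights.

\subsection{Comparison and non-degeneracy}

We cannot touch $w$ by smooth functions and use an equation. The next lemma serves as a substitute.

\begin{lemma}\label{comp}
There are $C_1$ and $0<\delta_0\le1/C_1$ with the following property. Let $w$ be an $(a,m)$-minimizer in a neighborhood of $\bar D$, where $D$ is bounded and open. Let $h>0$, $0<\delta\le\delta_0$ and $d\in C^2(\bar D)$. Suppose that in $D$
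\[
|m|\le\delta,\qquad h|\Delta d|\le\delta,\qquad|\g d|\le1,\qquad|\g d|=1\text{ on }\{d>-h\}.
\]
(a) If $d\le h$ in $D$ and $w\ge d$ on $\p D$, then $w\ge d-C_1\delta h$ in $D$.

\noindent(b) If $w\le h$ in $D$ and $w\le d_+$ on $\p D$, then $w\le(d+C_1\delta h)_+$ in $D$.
\end{lemma}

\begin{proof}
Upper signs refer to (a) and lower signs to (b). For $t\ge0$ put
\[
c(t)=\pm\delta\Big(1+5\kappa\frac{\min\{t,h\}}h\Big),\qquad q=\sqrt{1+c/a},\qquad\Theta(t)=\int_0^t\frac1q,\qquad P(t)=2\int_0^taq .
\]
For $\delta_0$ small we have $\frac12\le q\le2$ and $|\Theta(t)-t|\le C\delta t$. Take $C_1=2C$. For every nonnegative $u\in H^1(D)$,
\[
a(u)(|\g u|^2+1)=S(u)+\g P(u)\cdot\g d-c(u),
\]
where $S(u)=a(u)|\g u-q(u)\g d|^2+a(u)q(u)^2(1-|\g d|^2)\ge0$. So the energy of a nonnegative $u\in w+H_0^1(D)$ equals, up to a constant,
\[
\int_{D\cap\{u>0\}}S(u)+\int_DN(X,u),\qquad N(X,t)=\big(m(X)-c(t)\big)I_{\{t>0\}}-P(t)\Delta d(X).
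\]
We have $|m|\le|c(0)|$, and $|P'\Delta d|\le4\kappa\delta/h<|c'|$ on $(0,h)$. Hence $N(X,\cdot)$ is strictly decreasing on $[0,h]$ in case (a), and strictly increasing in case (b). Let
\[
b=\Theta^{-1}\big((d\mp C\delta h)_+\big).
\]
Then $S(b)=0$ a.e. on $\{b>0\}$.

In case (a) we have $d-C_1\delta h\le b\le d_+\le h$, so $\max\{w,b\}$ is a competitor. It has strictly smaller energy than $w$ unless the open set $\{b>w\}$ is empty. This proves (a).

In case (b) we have $w\le b$ on $\p D$. The competitor $\min\{w,b\}$ shows in the same way that $w\le b$ in $D$. Where $w>0$ this gives $w\le\Theta(w)+C\delta h\le d+C_1\delta h$.
\end{proof}

\begin{lemma}\label{nondeg}
There is $c_0>0$ such that, if $w$ is an $(a,m)$-minimizer near $\bar B_r(Y)$ with $|m|\le\delta_0$ and $\sup_{B_r(Y)}w\le c_0r$, then $w=0$ in $B_{r/2}(Y)$.
\end{lemma}

\begin{proof}
Rescale to $B_1$. Fix a smooth $d$ with $|\g d|\le1$, $d=|X|-\frac34$ for $|X|\ge\frac12$, and $d\le-\frac14$ in $B_{1/2}$. Apply Lemma \ref{comp}(b) with $\delta=\delta_0$ and $h=c_0=\min\{\frac14,\delta_0/\|\Delta d\|_\infty\}$.
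\end{proof}

\section{Regularity of the free boundary}

In this section $\psi$ is a minimizer of $J$, and \eqref{H1} and \eqref{H2} hold. Fix $X_0\in\Gamma$. For small $t_0>0$, the function $W(t)=F(\min\{t,t_0\})+\lambda^2(X_0)$ belongs to some $\mathcal A_\kappa$, and $\psi\le t_0$ near $X_0$. So, near $X_0$, the function $w$ in \eqref{change} is an $(a,m)$-minimizer with $m=\lambda^2-\lambda^2(X_0)$. The same construction based at a nearby point $Y$ gives the function $w^{m(Y)}$.

\subsection{Improvement of flatness}

\begin{definition}
Let $e$ be a unit vector. We write $w\in\F(\e;e)$ in $B_r(Y)$ if $Y\in\p\{w>0\}$ and
\[
\big(e\cdot(X-Y)-\e r\big)_+\le w(X)\le\big(e\cdot(X-Y)+\e r\big)_+\quad\text{in }B_r(Y).
\]
The point $X_0$ is \emph{regular} if for every $\e>0$ there are arbitrarily small $r$ such that the function $w$ based at $X_0$ is in $\F(\e;e)$ in $B_r(X_0)$ for some $e$. The set of the other points of $\Gamma$ is denoted by $\Sigma$.
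\end{definition}

\begin{lemma}\label{improve}
There are $\rho,\e_2,\eta\in(0,\frac18)$ and $C$ with the following property. Let $w$ be an $(a,m)$-minimizer in $B_1$ with $w\in\F(\e;e)$ in $B_1$, $\e\le\e_2$ and $|m|\le\eta\e$. Then $w\in\F(\rho^\beta\e;e')$ in $B_\rho$ for some $e'$ with $|e'-e|\le C\e$.
\end{lemma}

\begin{proof}
Fix $\rho<\frac18$ with $2C_0\rho^{1-\beta}\le1$. It suffices to prove the conclusion along a subsequence of any sequence $w_k$ with $e=e_n$, $\e_k\to0$ and $\sup|m_k|=o(\e_k)$. We may assume that $a_k$ and $1/a_k$ converge as in Lemma \ref{lin}. Let $v_k=(w_k-x_n)/\e_k$. Then $v_k\ge-1$ in $B_1$ and $|v_k|\le1$ on $\{w_k>0\}$.

\textbf{Step 1. An energy bound.} Put $\omega(t)=\int_{B_t\cap\{w_k>0\}}|\g v_k|^2$. For $s<t<1$ take $\zeta\in C_c^\infty(B_t)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_s$ and $|\g\zeta|\le2/(t-s)$. The competitor
\[
u=\big(w_k-\e_k\zeta(v_k+1)\big)_+
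\]
satisfies $(x_n-\e_k)_+\le u\le w_k$. Hence $\{w_k>0\}\setminus\{u>0\}\subset\{|x_n|\le\e_k\}$, and the integral of $m_k$ changes by $o(\e_k^2)$. On $\{u>0\}$ we have $\g u-e_n=\e_k\big((1-\zeta)\g v_k-(v_k+1)\g\zeta\big)$. By \eqref{square},
\[
\omega(s)\le C\big(\omega(t)-\omega(s)\big)+C(t-s)^{-2}.
\]
Hole filling and iteration \cite[Ch. V, Lemma 3.1]{Gi} give $\omega(3/4)\le C$.

\textbf{Step 2. The limit problem.} We apply Lemma \ref{lin} on balls compactly contained in $B_1^+$. A subsequence of $v_k$ converges locally uniformly in $B_1^+$ to some $v$, with $|v|\le1$ and $v\in H^1(B_{3/4}^+)$. The fields $\sigma_k=a_k(w_k)\g v_k\,I_{\{w_k>0\}}$ converge weakly in $L^2(B_{3/4})$ to $(\bar a\g'v,\ua\p_nv)I_{\{x_n>0\}}$.

Let $\varphi\in C_c^\infty(B_{3/4})$ and $0<\tau<1$. Use the variation in \eqref{firstvar} with $s=\pm\tau\e_k$. It changes the positivity set only within $\{|x_n|\le C\e_k\}$, so the integral of $m_k$ changes by $o(\e_k^2)$. The second order term in $s$ is $O(\tau^2\e_k^2)$, and $\int_{B_{3/4}\cap\{w_k>0\}}|\mathcal R_k|\le C\e_k$ by Step 1. Minimality gives $\limsup_k|\int\sigma_k\cdot\g\varphi|\le C(\varphi)\tau$. Letting $\tau\to0$,
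\[
\int_{B^+_{3/4}}\big(\bar a\,\g'v\cdot\g'\varphi+\ua\,\p_nv\,\p_n\varphi\big)=0 .
\]
Thus the even extension of $v$ solves \eqref{laminate} with evenly extended coefficients. Its flux $\ua\p_nv$ is odd in $x_n$, so $c=0$ in Lemma \ref{taylor}:
\begin{equation}\label{exp}
|v(X)-v(0)-b\cdot x'|\le C_0|X|^2\quad\text{in }B_{1/2}.
\end{equation}

\textbf{Step 3. Convergence up to the free boundary.} We show that for each $\theta>0$ and all large $k$,
\begin{equation}\label{trap}
\big(x_n+\e_k(v-4\theta)\big)_+\le w_k\le\big(x_n+\e_k(v+4\theta)\big)_+\quad\text{in }B_{1/8}.
\end{equation}
Let $z\in\R^{n-1}$ with $|z|\le\frac18$. Choose $s\le\frac18$, independent of $z$, so that $|v-v(z,0)|\le\theta$ when $|x'-z|\le s$ and $|x_n|\le s$. For $0<h\le s$ put
\begin{gather*}
D=\{|x'-z|<s,\ |x_n|<h\},\qquad R=\frac{s^2}{8\e_k},\\
d^\pm(X)=\pm\big(|X-(z,\mp R)|-R\big)+\e_k\big(v(z,0)\pm2\theta\big).
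\end{gather*}
For large $k$ we have $d^-\le w_k\le(d^+)_+$ on $\p D$. On the lateral side this holds because $\pm(d^\pm-x_n)\ge3\e_k-O(\e_k^2)$. On the top it holds because $|v_k-v(z,0)|\le2\theta$ there. On the bottom, $w_k=0$ and $d^-<0$.

Since $|\Delta d^\pm|\le C\e_k/s^2$, Lemma \ref{comp} applies with height $2h$ and $\delta=Ch\e_k/s^2+o(\e_k)$. We fix $h$ so small that the resulting error $2C_1\delta h$ is at most $\theta\e_k$ for large $k$. Evaluating on the line $x'=z$ gives \eqref{trap} for $|x_n|<h$, uniformly in $z$. For $x_n\ge h$ it follows from Step 2, and for $x_n\le-h$ it is trivial.

Since $0\in\p\{w_k>0\}$, \eqref{trap} forces $v(0)=0$. Now \eqref{exp} and \eqref{trap} give the conclusion with $e'=(\e_kb,1)/|(\e_kb,1)|$.
\end{proof}

\begin{theorem}\label{flat}
There are $\e_3,\eta>0$ and $C$ with the following property. Let $w$ be an $(a,m)$-minimizer in $B_1$ with $w\in\F(\e;e_n)$ in $B_1$, $\e\le\e_3$, $m(0)=0$ and $[m]_{C^{0,\beta}(B_1)}\le\eta\e$. Then there is $\gamma$ with $\|\gamma\|_{C^{1,\beta}}\le C\e$ such that, in $B_{1/8}$,
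\[
\{w>0\}=\{x_n>\gamma(x')\}\qquad\text{and}\qquad|\g w-e_n|\le C\e\ \text{ a.e. on }\{w>0\}.
\]
\end{theorem}

\begin{proof}
Let $Y\in\p\{w>0\}\cap B_{1/2}$. Then $|y_n|\le\e$, and \eqref{shift} shows that $w^{m(Y)}\in\F(C\e;e_n)$ in $B_{1/2}(Y)$. Also $|m-m(Y)|\le\eta\e r^\beta$ in $B_r(Y)$. So Lemma \ref{improve}, in the class $\mathcal A_{2\kappa}$, can be iterated. We get $\nu(Y)$ with $|\nu(Y)-e_n|\le C\e$ and
\begin{equation}\label{decay}
w^{m(Y)}\in\F\big(C\e r^\beta;\nu(Y)\big)\quad\text{in }B_r(Y),\qquad0<r\le\tfrac12 .
\end{equation}
In particular $w>0$ in a cone above $Y$ and $w=0$ in the opposite cone. Hence the free boundary is a graph, differentiable at $Y$ with normal $\nu(Y)$. Comparing \eqref{decay} at two nearby points $Y,Y'$ with $r=2|Y-Y'|$ gives $|\nu(Y)-\nu(Y')|\le C\e|Y-Y'|^\beta$.

Now let $X_1\in B_{1/8}$ with $w(X_1)>0$. Let $Y$ be a nearest free boundary point and $r=|X_1-Y|$. By \eqref{decay} and \eqref{shift}, $|w-(x_n-y_n)|\le C\e r$ in $B_r(X_1)$. Proposition \ref{interior}, applied in $B_{r/2}(X_1)$, gives the gradient bound.
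\end{proof}

The theorem applies at every regular point after a rotation and a rescaling, with $\e$ as small as we wish. By \eqref{decay} all nearby free boundary points are regular, so $\Sigma$ is closed in $\Omega$. Since $|\g\psi|^2=W(\psi)|\g w|^2$, we also obtain the free boundary condition in the form
\begin{equation}\label{fbc}
\operatorname*{ess\,lim}_{X\to X_0,\ \psi(X)>0}\big(|\g\psi|^2-F(\psi)\big)=\lambda^2(X_0),\qquad X_0\in\Gamma\setminus\Sigma .
\end{equation}

\subsection{Higher regularity}

Let $\Cp^{j,\alpha}$ be the space of measurable functions of $y=(y',y_n)$ whose $C^{j,\alpha}$ norm in $y'$ is essentially bounded in $y_n$. We use the following theorem of Dong \cite{Do}. Let $0<\alpha<1$, let $\mathsf A\in\Cp^{0,\alpha}(B_1)$ be a uniformly elliptic matrix, and let $\mathbf g\in\Cp^{0,\alpha}(B_1)$. If $V\in H^1(B_1)$ solves $\Div(\mathsf A\g V-\mathbf g)=0$, then $\g'V$ and $(\mathsf A\g V-\mathbf g)\cdot e_n$ belong to $C^{0,\alpha}(B_{1/2})$, with norms at most $C(\|V\|_{L^2}+\|\mathbf g\|_{\Cp^{0,\alpha}})$. Solving for $\p_nV$ bounds $\g V$ in $\Cp^{0,\alpha}(B_{1/2})$. Difference quotients in $y'$ then give
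\begin{equation}\label{schauder}
\mathsf A,\mathbf g\in\Cp^{j,\alpha}_{loc}\quad\Longrightarrow\quad\g V\in\Cp^{j,\alpha}_{loc}.
\end{equation}
These spaces are preserved by even and odd reflection in $y_n$. So \eqref{schauder} also holds up to a horizontal boundary that carries the natural or the zero Dirichlet condition.

\begin{proposition}\label{higher}
Near a regular point, $\Gamma$ is $C^{l+1,\beta}$ if $\lambda\in C^{l,\beta}$, and analytic if $\lambda$ is analytic.
\end{proposition}

\begin{proof}
We may take $l\ge1$. After rescaling, the conclusions of Theorem \ref{flat} hold in $B_{10}$ and $|\g m|\le\e$, with $\e$ small. The map $X\mapsto y=(x',w(X))$ is bi-Lipschitz on $\overline{\{w>0\}}\cap B_9$. On $\overline{B_4^+}$ its inverse has the form $y\mapsto(y',y_n+U(y))$, where $|\g U|\le C\e$. The free boundary is the graph of $U(\cdot,0)$. We compute
\[
a(w)|\g w-e_n|^2dX=a(y_n)G(\g U)\,dy,\qquad G(\xi)=\frac{|\xi|^2}{1+\xi_n}.
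\]
The function $G$ is analytic and uniformly convex near $0$. For $\varphi\in C_c^\infty(B_4)$ and small $s$, the function $U+s\varphi$ defines a competitor for $w$. By \eqref{square},
\begin{equation}\label{hodo}
\int_{B_4^+}a(y_n)DG(\g U)\cdot\g\varphi\,dy=\int_{\{y_n=0\}}M\varphi\,dy',\qquad M(y')=m\big(y',U(y',0)\big).
\end{equation}
The right side equals $-\int_{B_4^+}M(y')\p_n\varphi\,dy$. All estimates below are local in $B_4\cap\{y_n\ge0\}$.

\textbf{Step 1. A H\"older estimate.} The difference quotients of $U$ in $y'$ are bounded. They solve linear uniformly elliptic equations with bounded data $\mathbf g$, since $M$ is Lipschitz. After even reflection, the De Giorgi--Nash theorem and Caccioppoli's inequality give $\alpha\in(0,\beta]$ such that
\[
\g'U\in C^{0,\alpha},\qquad\int_{B_r(y)\cap B_4^+}|\g\g'U|^2\le Cr^{n-2+2\alpha}.
\]
The flux $P=aG_{\xi_n}(\g U)$ satisfies $|\g P|\le C|\g\g'U|$. For $\g'P$ this is the chain rule, and for $\p_nP$ it is the equation. By Morrey's lemma, $P\in C^{0,\alpha}$. Since
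\[
(1+\p_nU)^2=\frac{1+|\g'U|^2}{1-P/a(y_n)},
\]
we conclude that $\g U\in\Cp^{0,\alpha}$.

\textbf{Step 2. Bootstrap.} For $i<n$, $V=\p_iU$ solves $\Div(aD^2G(\g U)\g V+\p_iM\,e_n)=0$ with the natural boundary condition. Suppose that $\g U\in\Cp^{j-1,\alpha}$, where $1\le j\le l$ and $\alpha\le\beta$. Then $M\in C^{j,\alpha}$, and \eqref{schauder} gives $\g U\in\Cp^{j,\alpha}$. The case $j=1$ shows in particular that $\g U\in\Cp^{0,\beta}$. Starting again with $\alpha=\beta$, we reach $\g U\in\Cp^{l,\beta}$. As $U$ is continuous, $U(\cdot,0)\in C^{l+1,\beta}$.

\textbf{Step 3. Analyticity.} Let $m$ be analytic. Take $\zeta\in C_c^\infty(B_1)$ with $\zeta(0)=1$, and $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. For small $z\in\R^{n-1}$ put
\[
T_z(y)=(y'+\zeta(y)z,\ y_n),\qquad L_z=(DT_z)^{-1},\qquad j_z=\det DT_z,\qquad V_z=U\circ T_z-U .
\]
The map $T_z$ preserves $y_n$. Therefore $U_z=U+V_z$ satisfies \eqref{hodo} with $aDG(\g U)$ and $M$ replaced by $\mathbf A_z(\g U_z)$ and $M_z(U_z)$, where
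\[
\mathbf A_z(\xi)=a(y_n)j_zL_zDG(L_z^T\xi),\qquad M_z(u)(y')=j_z(y',0)\,m\big(y'+\zeta(y',0)z,\ u(y',0)\big).
\]
Consider the slab $\mathcal D=(\R^{n-1}/8\mathbb Z^{n-1})\times(0,4)$. Let $\mathcal X=\Cp^{0,1/2}(\mathcal D;\R^n)$, and let $\mathcal Y$ be the space of Lipschitz $V$ with $\g V\in\mathcal X$ and $V=0$ on $\{y_n=4\}$. Let $\mathcal N\subset\mathcal X$ be the closed subspace of fields orthogonal to $\g\varphi$ for all $\varphi\in H^1(\mathcal D)$ vanishing on $\{y_n=4\}$. Define
\[
\mathcal G(z,V)=\chi\big[\mathbf A_z(\g U+\g V)-\mathbf A_0(\g U)\big]+(1-\chi)\g V+\chi(y',0)\big[M_z(U+V)-M_0(U)\big]e_n .
\]
The space $\Cp^{0,1/2}$ is a Banach algebra containing $a(y_n)$, and $G$ and $m$ are analytic. So $\mathcal G$ is an analytic map from a neighborhood of $(0,0)$ in $\R^{n-1}\times\mathcal Y$ to $\mathcal X$. For $V=V_z$, the function $V$ and both brackets vanish outside $B_1$. Subtracting the equations for $U_z$ and $U$ therefore gives $\mathcal G(z,V_z)\in\mathcal N$. By Step 2, $V_z\to0$ in $\mathcal Y$ as $z\to0$.

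The derivative of $\mathcal G$ in $V$ at the origin is
\[
V\mapsto\big(\chi aD^2G(\g U)+(1-\chi)\mathrm{Id}\big)\g V+\chi(y',0)\,\p_nm(y',U(y',0))\,V(y',0)\,e_n .
\]
The first term is an isomorphism $\mathcal Y\to\mathcal X/\mathcal N$, by the Lax--Milgram theorem and \eqref{schauder}. The second term is compact. The sum is injective, because $|\p_nm|\le\e$ and $\int_{\{y_n=0\}}V^2\le4\int_{\mathcal D}|\g V|^2$. So the sum is an isomorphism. By the analytic implicit function theorem, $z\mapsto V_z\in\mathcal Y$ is analytic near $0$. Hence so is $V_z(0)=U(z,0)-U(0)$.
\end{proof}

\subsection{Blow-up limits}

Let $Y_k\in\Gamma$, $Y_k\to X_0\in\Gamma$ and $r_k\to0$. Consider the blow-up sequences
\[
\psi_k(X)=\frac{\psi(Y_k+r_kX)}{r_k},\qquad w_k(X)=\frac{w^{m(Y_k)}(Y_k+r_kX)}{r_k}.
\]
After enlarging $\kappa$, $w_k$ is an $(a_k,m_k)$-minimizer with $a_k\in\mathcal A_\kappa$, $m_k(0)=0$ and $[m_k]_{C^{0,\beta}}=O(r_k^\beta)$. Also $w_k=\Phi_k(\psi_k)$ with uniformly bi-Lipschitz $\Phi_k$. By Theorem \ref{thmLip} we may pass to a subsequence along which $\psi_k\to\psi_0$ and $w_k\to w_0=\Phi_0(\psi_0)$ locally uniformly. The limits are globally Lipschitz. By Lemma \ref{nondeg},
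\begin{equation}\label{N}
\sup_{B_r(Y)}w_0<c_0r\quad\Longrightarrow\quad w_k=0\text{ in }B_{r/2}(Y)\text{ for large }k .
\end{equation}
In particular $0\in\p\{w_0>0\}$. We call a function \emph{one-dimensional} if it depends only on $e\cdot X$ for some $e$.

\begin{lemma}\label{oneD}
If $\psi_0$ is one-dimensional, then $Y_k$ is regular for large $k$.
\end{lemma}

\begin{proof}
After a rotation, $w_0=g(x_n)$.

\textbf{Step 1. The set $\{g=0\}$ contains an interval.} Suppose not. By \eqref{N}, every closed interval of length $2r$ contains a point where $g\ge c_0r$. Since $g$ is Lipschitz, $\{g=0\}$ has no density points, so $g>0$ a.e. Put
\[
\theta=\frac{c_0^2}{128\kappa},\qquad a_*=\inf_{0<\tau<1}\ \liminf_{k\to\infty}\ \inf_{[\tau,1]}a_k .
\]
Along a subsequence there are $t_k\le1$ with $t_k\to t>0$ and $a_k(t_k)\le a_*+\theta$. Choose $s_-<0<s_+$ with $g(s_\pm)\ge2t$ and $\ell=s_+-s_-\le8t/c_0$.

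Let $D_R=\{|x'|<R\}\times(s_-,s_+)$ and $\zeta=\min\{1,(R+1-|x'|)_+\}$. For large $k$, $\max\{w_k,t_k\zeta\}$ is a competitor for $w_k$ in $D_{R+1}$. In $D_{R+1}\setminus D_R$ it raises the energy by at most $C|D_{R+1}\setminus D_R|$. In $D_R$ it lowers the energy by
\[
\int_{D_R\cap\{w_k<t_k\}}\Big(a_k(w_k)|\g w_k|^2+a_k(w_k)I_{\{w_k>0\}}-a_k(t_k)\Big)+o(1).
\]
At each point where $w_0>0$, hence a.e., we have $\liminf_k(a_k(w_k)-a_k(t_k))I_{\{w_k<t_k\}}\ge-\theta$. Since $g(0)=0$,
\[
\int_{s_-}^{s_+}\big|(\min\{g,t\})'\big|^2\ge\frac{t^2}\ell\ge\frac{c_0^2\ell}{64}.
\]
By lower semicontinuity and Fatou's lemma, the lower limit of the gain is at least $(2\theta-\theta)|D_R|$. For large $R$ this exceeds the cost, a contradiction.

\textbf{Step 2. The profile.} Let $\mathcal I$ be a component of the interior of $\{g=0\}$. We claim that $g=\dist(\cdot,\mathcal I)$. By symmetry it suffices to consider a finite right endpoint, which we place at $0$ for this step. Thus $g=0$ on some $[-2\tau,0]$, and $g$ is positive at points arbitrarily close to $0$. Fix $s>0$ and $\theta>0$, put $h=1+\max_{[0,s]}g$, and for large $R$ let
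\[
d^\pm(X)=\pm\big(|X\pm Re_n|-R\big)+g(s)-s\pm\theta .
\]
For bounded $x_n$ we have $|\Delta d^\pm|\le C/R$, and $\pm d^\pm=\frac12R^{1/3}+O(1)$ when $|x'|=R^{2/3}$.

Apply Lemma \ref{comp}(b) to $w_k$ and $d^+$ in $\{|x'|<R^{2/3},\,-\tau<x_n<s\}$. For large $k$ the boundary inequality holds, since $d^+\ge g(s)+\theta$ on the top, $d^+\ge h$ on the lateral side, and $w_k=0$ on the bottom by \eqref{N}. Let $k\to\infty$, then $R\to\infty$, then $\theta\to0$. We obtain $g(x_n)\le(x_n+g(s)-s)_+$ on $[0,s]$, which forces $g(s)\ge s$.

Similarly, apply Lemma \ref{comp}(a) to $d^-$ in $\{|x'|<R^{2/3},\,-h<x_n<s\}$. Here $d^-\le g(s)-\theta$ on the top, and $d^-<0$ on the rest of the boundary. In the limit, $0=g(0)\ge g(s)-s$. This proves the claim.

Since $0\in\p\{w_0>0\}$, the origin is an endpoint of $\mathcal I$. So $w_0=(\pm x_n)_+$ in some ball $B_{2r}$. By \eqref{N}, $w_k\in\F(\e_3;\pm e_n)$ in $B_r$ for large $k$. Then \eqref{decay} shows that $Y_k$ is regular.
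\end{proof}

The second variation of $J$ is not available, so we use that of nearby smooth problems. For $\phi\in C^2$ define the nonnegative measure
\[
\mu[\phi]=\big(|D^2\phi|^2-|\g|\g\phi||^2\big)dX .
\]

\begin{lemma}\label{approx}
Along a subsequence there are $R_k\to\infty$ and $\phi_k\in C^2(B_{R_k})$ such that $\phi_k\to\psi_0$ locally uniformly and $\limsup_k\int_B|\g\phi_k|^2\le C|B|$ for every ball $B$. Moreover $\mu[\phi_k]$ converges weakly to a Radon measure $\mu$ with
\begin{equation}\label{trace}
\int\zeta^2d\mu\le C\int|\g\zeta|^2dX\qquad\text{for all }\zeta\in C_c^\infty(\R^n).
\end{equation}
Here $C$ may also depend on $\Lambda$.
\end{lemma}

\begin{proof}
Choose $R_k\to\infty$ so slowly that $r_kR_k\to0$ and $\theta_k^2:=\frac1k+\int_{B_{R_k}}|m_k|\to0$. In $B_{R_k}$, $\psi_k$ minimizes $\int|\g u|^2+W_k(u)+m_kI_{\{u>0\}}$ for a Borel function $0\le W_k\le\kappa$.

Fix $k$. Apply the Vitali--Carath\'eodory theorem to the image of Lebesgue measure on $B_{R_k}$ under $\psi_k$. It gives a lower semicontinuous $V$ with $W_k\le V\le\kappa$ and $\int V(\psi_k)\le\int W_k(\psi_k)+\frac1k$. Then
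\begin{equation}\label{almost}
\int|\g\psi_k|^2+V(\psi_k)\le\theta_k^2+\int|\g u|^2+V(u)\qquad\text{for all }u\in\psi_k+H_0^1(B_{R_k}).
\end{equation}
Take smooth $V_j\ge-1$, each with bounded derivatives, which increase pointwise to $V$. Let $H(s)=\sqrt{1+s^2}-1$, and let $u_j\in\psi_k+H_0^1(B_{R_k})$ minimize
\[
\int|\g u|^2+V_j(u)+\theta_kH(u-\psi_k).
\]
A subsequence of $u_j$ converges weakly in $H^1$ and a.e. to some $u$. By lower semicontinuity and monotone convergence, $\int|\g u|^2+V(u)+\theta_kH(u-\psi_k)$ is at most the left side of \eqref{almost}. Hence $\int H(u-\psi_k)\le\theta_k$. We let $\phi_k=u_j$, with $j$ so large that $\int H(\phi_k-\psi_k)\le2\theta_k$. Then $\phi_k\to\psi_0$ in $L^1_{loc}$.

Since $|H'|\le1$, Poincar\'e's inequality shows that $\phi_k$ satisfies \eqref{repl} with a fixed $K$ on balls of radius at most $1$. By Lemma \ref{bmo} the convergence is locally uniform, and for $r\le\frac12$,
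\[
\int_{B_r(Y)}|\g\phi_k|^2\le Cr^n+Cr^{n-2}\Big(\osc_{B_{2r}(Y)}\phi_k\Big)^2 .
\]
As $\psi_0$ is Lipschitz, every weak limit of $|\g\phi_k|^2dX$ is at most $C\,dX$.

Write $\phi=\phi_k$. It solves $2\Delta\phi=V_j'(\phi)+\theta_kH'(\phi-\psi_k)$, so $\phi\in W^{3,p}_{loc}$ for all $p<\infty$. With $2\mathcal Q=V_j''(\phi)+\theta_kH''(\phi-\psi_k)$ we have
\[
\Delta\g\phi=\mathcal Q\g\phi-\tfrac12\theta_kH''(\phi-\psi_k)\g\psi_k,\qquad\int|\g\xi|^2+\mathcal Q\xi^2\ge0\quad\text{for }\xi\in H_0^1(B_{R_k}).
\]
Test the equation with $\zeta^2\g\phi$ and take $\xi=\zeta|\g\phi|$. This gives
\[
\int\zeta^2d\mu[\phi]\le\int|\g\phi|^2|\g\zeta|^2+\theta_k\int\zeta^2|\g\phi||\g\psi_k| .
\]
Letting $k\to\infty$ along a subsequence yields \eqref{trace}.
\end{proof}

\begin{lemma}\label{kinetic}
Let $\phi_k$ be $C^2$ functions on balls exhausting $\R^n$ which converge locally uniformly to $\phi_0$. Suppose that $\g\phi_k$ is bounded in $L^2_{loc}$ and that $\mu[\phi_k](B)\to0$ for every ball $B$. Then $\phi_0$ is one-dimensional.
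\end{lemma}

\begin{proof}
Let $N_k=\g\phi_k/|\g\phi_k|$ on $\{\g\phi_k\ne0\}$. On this set, $\mu[\phi_k]$ has density $|\g\phi_k|^2|\g N_k|^2$. Let $\pi_k$ be the image of $|\g\phi_k|dX$ under $X\mapsto(X,\phi_k,N_k)$. A subsequence converges to a Radon measure $\pi$ in the variables $(X,t,\omega)$. It is supported in $\{t=\phi_0(X),\ |\omega|=1\}$, and
\begin{equation}\label{bary}
\int\varphi\,\g\phi_0\,dX=\int\varphi(X)\,\omega\,d\pi\qquad\text{for }\varphi\in C_c(\R^n).
\end{equation}
Let $\zeta(X,t,\omega)$ be a compactly supported $C^1$ function, and put
\[
\xi=\zeta\Big(X,\phi_k,\frac{\g\phi_k}{\sqrt{|\g\phi_k|^2+\delta^2}}\Big).
\]
In the identity $\int(\p_i\phi_k\,\p_j\xi-\p_j\phi_k\,\p_i\xi)=0$, the terms containing $\p_t\zeta$ cancel. Letting $\delta\to0$ by dominated convergence, we find for a large ball $B$ that
\[
\Big|\int(\omega_i\p_{x_j}\zeta-\omega_j\p_{x_i}\zeta)\,d\pi_k\Big|\le C(\zeta)\int_{B\cap\{\g\phi_k\ne0\}}|\g\phi_k||\g N_k|\,dX\to0 .
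\]
So $\pi$ is invariant under the flows $(X,t,\omega)\mapsto(X+s(\omega_ie_j-\omega_je_i),t,\omega)$. The vectors $\omega_ie_j-\omega_je_i$ span $\omega^\perp$. Hence, for each $(X,t,\omega)$ in the support of $\pi$, we have $\phi_0=t$ on the whole hyperplane $X+\omega^\perp$.

If all these hyperplanes are parallel, \eqref{bary} gives the result. Otherwise two of them meet, and each of the others meets one of those two. Then they all carry the same value $t$. By \eqref{bary}, $\g\phi_0=0$ outside $\{\phi_0=t\}$, so $\phi_0$ is constant.
\end{proof}

\subsection{The regularity theorem}

We can now prove the main result. Here $\dim$ denotes Hausdorff dimension.

\begin{theorem}\label{thmMain}
Assume \eqref{H1} and \eqref{H2}, and let $\psi$ be a minimizer of $J$. Then $\Sigma$ is closed in $\Omega$, and the following statements hold.
\begin{enumerate}
\item $\Gamma\setminus\Sigma$ is a hypersurface with $\{\psi>0\}$ on one side, and \eqref{fbc} holds on it. It is of class $C^{l+1,\beta}$ if $\lambda\in C^{l,\beta}$, $l\ge0$, and analytic if $\lambda$ is analytic.
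\item If $n=2$, then $\Sigma=\varnothing$. If $n\ge3$, then $\dim(\Sigma\cap K)<n-2$ for every compact $K\subset\Omega$.
\item If $F(0^+)$ exists, then $\Sigma=\varnothing$ for $n<n^*$, and $\dim\Sigma\le n-n^*$ for $n\ge n^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{flat} and Proposition \ref{higher}.

\textbf{Step 1. The plane.} Blow up at $Y_k=X_0$. With logarithmic cutoffs, \eqref{trace} gives $\mu=0$. By Lemma \ref{kinetic}, $\psi_0$ is one-dimensional. By Lemma \ref{oneD}, $X_0$ is regular.

\textbf{Step 2. Limits of singular sets.} Take a blow-up sequence with $Y_k\in\Sigma$. Along a subsequence, the compact sets $S_k=\bar B_1\cap r_k^{-1}(\Sigma-Y_k)$ converge in the Hausdorff distance to a set $S\ni0$. Let $Y\in S$ and $\rho_j\to0$. By a diagonal argument, any limit of $\psi_0(Y+\rho_jX)/\rho_j$ is also the limit of a blow-up sequence of $\psi$ centered at points of $\Sigma$. So Lemma \ref{oneD} shows that
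\begin{equation}\label{notoneD}
\text{no blow-up limit of $\psi_0$ at a point of $S$ is one-dimensional.}
\end{equation}

Suppose now that $\Hs^{s_k}(\Sigma\cap K)>0$, where $s_k\to s>0$. We claim that the sequence can be chosen so that $\Hs^s(S)>0$. Let $\Hs^s_\infty(E)$ be the infimum of $\sum(\operatorname{diam}E_i)^s$ over countable covers of $E$. By the density theorem \cite[2.10.19]{Fe}, we can choose $Y_k\in\Sigma\cap K$ and $r_k\to0$ with $\Hs^{s_k}_\infty(S_k)\ge\frac12$. A finite open cover of $S$ covers $S_k$ for large $k$. Hence $\Hs^s_\infty(S)\ge\frac12$, as claimed.

\textbf{Step 3. Part (2) for $n\ge3$.} If $\dim(\Sigma\cap K)\ge n-2$, then Step 2 with $s_k\uparrow n-2$ gives $\Hs^{n-2}(S)>0$. Let $\phi_k$ and $\mu$ be given by Lemma \ref{approx}. For $t>0$ put
\[
E_t=\Big\{Y\in\bar B_1:\ \limsup_{r\to0}r^{2-n}\mu(B_r(Y))>t\Big\}.
\]
Then $\Hs^{n-2}(E_t)\le C\mu(E_t)/t<\infty$ by \cite[Theorem 2.56]{AFP}. Sets of finite $\Hs^{n-2}$ measure have zero capacity \cite[\S4.7]{EG}. So \eqref{trace} shows that $\mu$ vanishes on compact subsets of $E_t$. Thus $\mu(E_t)=0$, and then $\Hs^{n-2}(E_t)=0$.

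Consequently there is $Y\in S$ with $r^{2-n}\mu(B_r(Y))\to0$. Let $\phi_0=\lim_j\psi_0(Y+\rho_jX)/\rho_j$ be a blow-up limit at $Y$. Put $\tilde\phi_j(X)=\phi_{k(j)}(Y+\rho_jX)/\rho_j$. Then
\[
\mu[\tilde\phi_j](B_R)=\rho_j^{2-n}\mu[\phi_{k(j)}]\big(B_{R\rho_j}(Y)\big).
\]
If $k(j)\to\infty$ fast enough, then $\tilde\phi_j\to\phi_0$ locally uniformly, the gradients are bounded in $L^2_{loc}$, and $\mu[\tilde\phi_j](B_R)\to0$ for every $R$. Lemma \ref{kinetic} now contradicts \eqref{notoneD}.

\textbf{Step 4. Part (3).} If $F(0^+)$ exists, the potentials of $\psi_k$ converge to $\lambda_0^2I_{\{t>0\}}$, uniformly for bounded $X$ and $t$. Here $\lambda_0^2=\lambda^2(X_0)+F(0^+)>0$. By the usual cutoff argument \cite[Lemma 5.4]{AC}, $\psi_0$ minimizes $\int|\g u|^2+\lambda_0^2I_{\{u>0\}}$ in every ball. By \eqref{notoneD}, $S$ lies in the singular set of $\psi_0$. That set is empty for $n<n^*$ and has dimension at most $n-n^*$ otherwise \cite{We}. In the first case $0\in S$ is impossible, so $\Sigma=\varnothing$. In the second case, Step 2 with $s_k=s>n-n^*$ gives $\Hs^s(\Sigma\cap K)=0$ for all compact $K$.
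\end{proof}

\begin{remark}\label{sharp}
Let $\lambda=1$ and $W=1+F$. By \eqref{square}, $\psi=\Phi^{-1}((x_n)_+)$ is a minimizer, and $|\g\psi|^2=1+F(\psi)$ on $\{\psi>0\}$. So nothing better than Lipschitz continuity can hold for $\psi$, and even this fails for the unbounded potential $F(t)=t^{-1/2}$.

If $F(t)=t-1$ for $0<t\le1$, then \eqref{H2} fails and $J$ is the functional of the obstacle problem. The function $|X|^2/(4n)$ is then a minimizer in $B_1$, and its free boundary is a single point.

For $F=0$, the Schauder estimates show that $\Gamma\in C^{l+1,\beta'}$ forces $\lambda|_\Gamma\in C^{l,\beta'}$, so the gain of one derivative in (1) is optimal. The bound in (3) is attained by the product of a singular minimizing cone with $\R^{n-n^*}$.
\end{remark}

\section{Application: steady ideal flows with a rough Bernoulli function}

We close with a plane flow that circulates around a body and is bounded by a free surface. It may contain infinitely many vortex sheets, and these may accumulate at the surface. We write $X=(x,y)$ and denote the atmospheric pressure by $p_{atm}$.

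\begin{theorem}
Let $\Omega\subset\R^2$ be the exterior of a bounded, simply connected Lipschitz domain, and let $Q>0$. Let $\mathcal B$ be lower semicontinuous on $(0,Q]$ and bounded between two positive constants. Then there is a locally Lipschitz $\psi\in H^1(\Omega)$ with bounded support, $0\le\psi\le Q$ and trace $Q$ on $\p\Omega$, such that
\[
\mathbf u=(\p_y\psi,-\p_x\psi),\qquad p=p_{atm}+\Big(\mathcal B(\psi)-\tfrac12|\mathbf u|^2\Big)I_{\{\psi>0\}}
\]
satisfy $\Div\mathbf u=0$ and $\Div(\mathbf u\otimes\mathbf u)+\g p=0$ in $\Omega$ in the sense of distributions. The free surface $\Gamma$ is nonempty and analytic, and $p$ has essential limit $p_{atm}$ at each of its points.
\end{theorem}

\begin{proof}
Take $\lambda=1$ and $F(t)=2\mathcal B(\min\{t,Q\})-1$ for $t>0$. Minimize $J$ over the functions in $H^1(\Omega)$ with trace $Q$. A minimizing sequence can be taken with values in $[0,Q]$. Its positivity sets have bounded area, so it is bounded in $H^1$. Fatou's lemma gives a minimizer $\psi$.

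By Lemmas \ref{nondeg} and \ref{bmo}, each unit disc centered in $\{\psi>0\}$ and far from $\p\Omega$ meets $\{\psi>0\}$ in a definite area. So the support is bounded and $\Gamma\ne\varnothing$. Domain variations show that
\[
\big(|\g\psi|^2+2\mathcal B(\psi)I_{\{\psi>0\}}\big)\mathrm{Id}-2\g\psi\otimes\g\psi=2\mathbf u\otimes\mathbf u+2(p-p_{atm})\mathrm{Id}
\]
is divergence free. The remaining assertions follow from Theorems \ref{thmLip} and \ref{thmMain}.
\end{proof}

\begin{remark}
After the substitution $\psi\mapsto Q-\psi$, the truncated jet functional of \cite[\S4.4]{CD} has the form \eqref{J} downstream of the nozzle. So the local regularity of its free boundary needs no convexity or smoothness of the incoming velocity. We have not addressed the continuous fit condition or the uniqueness of the jet for such data.
\end{remark}

\end{document}
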